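\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\el}{\mathsf e}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hTor}{\widehat{\operatorname{Tor}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
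\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hooks and syzygies on the incidence correspondence]{Hook Weyl functors and syzygies of cohomology on the incidence correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyomuhangi, Marangone, Raicu and Reed computed the cohomology characters of line bundles on the incidence correspondence in positive characteristic, or equivalently the cohomology tables of the divided powers of the cotangent bundle $\Omega$ on projective space. We extend their recursion to all hook Weyl functors of $\Omega$, and to all products $D^d\Omega\oo\bigwedge^j\Omega$, with no restriction on the dimension, the twist or the characteristic. For the divided powers themselves, we obtain the characters of all the syzygies of the cohomology modules, of which only the Hilbert functions were known. In characteristic $2$ the syzygies are governed by a refinement of the Nim polynomials.
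\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to extend the calculation of cohomology on the incidence correspondence from divided powers to all hooks, and from Hilbert functions to Betti numbers. Let $\kk$ be a field of characteristic $p>0$. Let $V=\kk^n$ with $n\geq3$, let $S=\operatorname{Sym}(V)$ and $\PP=\operatorname{Proj}(S)$, and let $\mc R=\Omega(1)$ be the tautological subbundle of $V\oo\mc O_\PP$. Computing the cohomology of line bundles on the incidence correspondence amounts to computing that of the sheaves $D^d\mc R(e)$, and Gao and Raicu determined when it vanishes \cite{GR}. Kyomuhangi, Marangone, Raicu and Reed found a recursion for the characters \cite[Theorem~1.1]{KMRR1}, after work of Donkin and Liu for $n=3$ \cite{Don,Liu}. They later obtained closed generating functions \cite{KMRR2}.

In \cite[Problem~1.2]{KMRR2} they ask for the cohomology table of $\mc P(\Omega)$ for a polynomial functor $\mc P$, and they point out that divided powers and exterior powers are the only families for which it is known. These two families are the extreme cases of the \defi{hook Weyl functors}
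\[
\bb W_{(d,1^j)}=\operatorname{Im}\left(D^d\oo\bw^j\lra D^{d-1}\oo\bw^{j+1}\right),\qquad d\geq1,\ j\geq0 .
\]
We determine the complete cohomology tables of the bundles
\[
\mc W_{d,j}=\bb W_{(d,1^j)}\mc R\qquad\text{and}\qquad \mc T_{d,j}=D^d\mc R\oo\bw^j\mc R .
\]
Each $\mc W_{d,j}(e)$ is the only non-zero higher direct image of a line bundle on the full flag variety, so this also gives the cohomology of a three-parameter family of line bundles there.

\medskip
\noindent{\bf Recursive character formulas.} We write $[W]$ for the character of a representation of the diagonal torus, and $h^i(\mc E)=[H^i(\PP,\mc E)]$. For $e<0$, the sheaves $\mc W_{d,j}(e)$ and $\mc T_{d,j}(e)$ each have at most one non-zero cohomology group, whose degree and character are independent of $p$. For $e\geq0$ only $H^0$ and $H^1$ occur, so it is enough to find $h^1$. Moreover, for $e\geq0$ we have
\begin{equation}\label{eq:sym}
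h^0(\mc W_{d,j}(e))=h^1(\mc W_{e+1,j}(d-1)),\qquad h^0(\mc W_{d,j}(e))-h^1(\mc W_{d,j}(e))=s_{(e,d,1^j)},
\end{equation}
where $s$ denotes the Jacobi--Trudi determinant (see Lemma~\ref{lem:coh}).

The characters below are compatible with increasing $n$, and we view them as symmetric functions in infinitely many variables $z_i$. Let $\el_j$ be the elementary and $m_\lambda$ the monomial symmetric functions. Let $h'_i$ be the sum of the monomials of degree $i$ with all exponents less than $p$, and let $F^p$ be the endomorphism $z_i\mapsto z_i^p$. We write $\mathbf 1_{a=b}$ for the Kronecker delta.

We define symmetric functions $\beta(a,j,b)$ and $\gamma(a,j)$, of degrees $a+j+b$ and $2a+j$, as follows. Both vanish if an argument is negative. We put $\beta(0,0,0)=0$, and $\beta(a,j,b)=0$ if $p\nmid b+j$. In the remaining cases we write $b+j=p(b'+j)$ and set
\begin{equation}\label{eq:beta}
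\beta(a,j,b)=\sum_{a'}h'_{a-pa'}\,F^p\beta(a',j,b')+
\begin{cases}
h'_{a-pb'}\sum_{i\geq0}F^p\gamma(b'+i,\,j-2i)&\text{if }b<a,\\[3pt]
h'_{a-pb'-p}\sum_{i\geq0}F^p\gamma(b'-i,\,j+1+2i)&\text{if }b\geq a.
\end{cases}
\end{equation}
Here $b'$ may be negative. We let
\begin{equation}\label{eq:B}
B(a,j,b)=\beta(a,j,b)+\beta(a+1,j-1,b)+\mathbf 1_{a=b}\cdot\gamma(a,j),
\end{equation}
and we determine $\gamma(a,j)$ by the following equation, in which it occurs once:
\begin{equation}\label{eq:gamma}
\sum_{k=0}^{a+j}(-1)^kB(a,k,a+j-k)=\sum_{k=0}^{a+j}(-1)^k\el_k\cdot h^1\left(D^{a+1}\mc R(a+j-k-1)\right).
\end{equation}
Finally, we define a linear operator $\rho$ on symmetric functions by
\[
\rho(m_\mu)=h'_{s(p-1)+r}\cdot F^p(m_\lambda)\quad\text{if }\mu=(p\lambda,(p-1)^s,r)\text{ with }s\geq0,\ 0\leq r<p-1,
\]
and $\rho(m_\mu)=0$ for all other partitions $\mu$. Our main result is the following.

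\begin{theorem}\label{thm:main}
Let $d,j\geq1$.
\begin{enumerate}
\item For $e\geq0$ we have
\[
h^1(\mc T_{d,j}(e))+h^1(\mc T_{d,j-1}(e+1))=\el_j\cdot h^1(D^d\mc R(e))+B(d-1,j+1,e).
\]
\item For $e\geq d$ we have
\[
h^1(\mc W_{d+1,j-1}(e))+h^1(\mc W_{d,j}(e))=h^1(\mc T_{d,j}(e))+\beta(e,j+1,d-1)+\mathbf 1_{e=d}\cdot\zeta(d,j).
\]
\item The term $\zeta(d,j)$ vanishes unless $j\geq2$ and $p\mid d+j$. In that case
\[
\zeta(d,j)=\Theta-\rho(\Theta)+h'_{(p-1)j}\cdot F^p\zeta\left(\tfrac{d+j}{p}-j,\ j\right),\qquad \Theta=\sum_{k=1}^{d+j}(-1)^{k-j+1}w_k .
\]
Here $w_k=h^1(\mc W_{d+1,k-1}(d+j-k))$ for $k\neq j$, while $w_j$ is the value that (2) gives for $h^1(\mc W_{d+1,j-1}(d))$ when $\zeta$ is omitted. We set $\zeta(d',j)=0$ for $d'\leq0$.
\end{enumerate}
\end{theorem}

These formulas form a closed recursion. Its initial values are $h^1(\mc W_{1,j}(e))=0$ for $e\geq0$, and $h^1(D^{a+1}\mc R(-1))=[D^aV]$. Indeed, \eqref{eq:beta} computes $\beta$ in a given positive degree from data of smaller degree. In that degree we then use induction on $d$. Once the characters for the $\mc W_{d,j}$ are known, \eqref{eq:gamma} gives $B(d-1,\cdot,\cdot)$, and (1) gives the characters for the $\mc T_{d,j}$. We obtain $h^1(\mc W_{d+1,j-1}(e))$ from (2) if $e>d$, from \eqref{eq:sym} if $e<d$, and lastly from (3) on the \defi{wall} $e=d$. In particular, the recursion returns the characters of \cite[Theorem~1.1]{KMRR1}, since $\mc W_{d,0}=D^d\mc R$.

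\begin{example}
Let $p=2$. Since $\gamma(0,0)=1$, we get $\beta(a,j,0)=\el_{a+j}$ for $a\geq1$ and $j\geq2$ even. Part (2) with $d=1$ gives $h^1(D^2\mc R(e))=\el_{e+2}$ for $e\geq1$, and $h^1(\mc W_{2,2}(2))=\el_6$. With $d=2$ we recover $h^1(D^3\mc R(2))=\el_1\el_4-\el_5$ from \cite[Example~1.2]{KMRR1}. Using $\beta(2,2,2)=F^2(\el_3)$ we also find
\[
h^1(\mc W_{3,1}(2))=\el_2\el_4-\el_1\el_5+F^2(\el_3).
\]
Now let $p=3$ and $(d,j)=(1,2)$. Then $w_1=w_2=0$ and $w_3=\el_4$, while $\rho(\el_4)=0$. Therefore $h^1(\mc W_{2,1}(1))=\zeta(1,2)=\el_4$, so the wall term cannot be dropped.
\end{example}

\medskip
\noindent{\bf Syzygies of the cohomology modules.} For $a\geq0$, consider the graded $S$-module
\[
H_a=\bigoplus_{b\geq0}H_{a,b},\qquad H_{a,b}=H^1(\PP,D^{a+1}\mc R(b-1)).
\]
The results of \cite{KMRR1,KMRR2} describe its equivariant Hilbert function. We describe every term of its minimal free resolution.

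\begin{theorem}\label{thm:betti}
For all $a,j,b\geq0$ we have $\left[\Tor_j^S(H_a,\kk)_{j+b}\right]=B(a,j,b)$.
\end{theorem}

Thus, away from the row $b=a$ of the Betti table, syzygies occur only in degrees congruent to $0$ or $1$ modulo $p$. The theorem also resolves $\bigoplus_eH^0(\PP,D^{a+1}\mc R(e))$, which up to a shift is the second syzygy module of $H_a$.

\medskip
\noindent{\bf Syzygies and Nim (characteristic $2$).} For a weight $\ul u$, let $s_i(\ul u)$ be the number of entries whose $i$-th binary digit is $1$. The weights with Nim-sum zero, which make up the Nim polynomials of \cite{KMRR1}, are those for which every $s_i(\ul u)$ is even. For such a weight, let $J(\ul u)$ be the least even $j$ for which $(s_0,s_1,s_2,\dots)\leq(j,j,j,\dots)$ in the lexicographic order.

\begin{theorem}\label{thm:nim}
If $p=2$ then $\zeta=0$, and $\gamma(a,j)$ is the sum of the monomials $z^{\ul u}$ of degree $2a+j$ for which $\ul u$ has Nim-sum zero and $J(\ul u)=j$.
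\end{theorem}

For odd $p$ our formulas remain recursive. We do not treat shapes other than hooks, nor the hook Schur functors, whose stable cohomology is computed in \cite{RV}.

\medskip
\noindent{\bf Methods and earlier work.} From \cite{KMRR1} we take the idea of comparing the equation $\omega$ of the incidence correspondence with its $p$-th power, and the theorem that locates the short Jordan blocks of $\omega$ (Theorem~\ref{thm:centered} below). We use that theorem in a change of rings, and combine it with the structure theory of double complexes \cite{KQ,Ste}. The wall requires two more tools. One is a cancellation modeled on Kac modules \cite{Kac} for $\mathfrak{gl}(2|1)$. The other is the decomposition of Frobenius push-forwards on a quadric into free and spinor modules, which rests on Kn\"orrer's theorem \cite{Kno} and was studied by Langer and Achinger \cite{Lan,Ach}.

\medskip
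\noindent{\bf Organization.} Section~\ref{sec:prelim} expresses the cohomology groups in terms of one double complex. Section~\ref{sec:zigzag} decomposes this complex and interprets $\beta,\gamma,\zeta$ as multiplicities. Section~\ref{sec:descent} establishes \eqref{eq:beta}, which completes the proofs of Theorem~\ref{thm:betti} and of parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:wall} proves part (3), and Section~\ref{sec:nim} proves Theorem~\ref{thm:nim}.

\section{Preliminaries}\label{sec:prelim}

The ring $R=\kk[x_1,\dots,x_n,y_1,\dots,y_n]$ acts on $M=D(V)\oo S$, with $x_i$ multiplying on $S$ and $y_i$ contracting on $D(V)$. We set $\omega=\sum x_iy_i$ and
\[
A=\bw V\oo M=\bigoplus A_{a,j,b},\qquad A_{a,j,b}=D^aV\oo\bw^jV\oo\operatorname{Sym}^bV .
\]
We call $j$ the \defi{exterior degree} and $b-a$ the \defi{level} of $A_{a,j,b}$. All modules are graded by torus weight and by level. The variables $x_i$ and $y_i$ have opposite weights, and both have level $1$.

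Let $\theta_i$ and $\theta_i^*$ be exterior multiplication and contraction on $\bw V$, and define
\[
\xi=\sum x_i\theta_i^*,\qquad \eta=\sum y_i\theta_i,\qquad \partial=\sum\frac{\partial}{\partial x_i}\theta_i,\qquad Q=\xi+\eta .
\]
The operators $\xi,\eta,\partial$ are $\operatorname{GL}(V)$-equivariant and square to zero. On $A_{a,j,b}$ they satisfy
\begin{equation}\label{eq:rel}
Q^2=\xi\eta+\eta\xi=\omega,\qquad \xi\partial+\partial\xi=b+j,\qquad \eta\partial+\partial\eta=0,\qquad \partial\omega-\omega\partial=\eta .
\end{equation}
The monomial bases define a non-degenerate symmetric form on each weight space $A_{\ul u}$. It pairs $A_{a,j,b}$ with $A_{b,j,a}$, and it makes $\xi$ and $\eta$ adjoint. The Koszul differential $\xi$ is exact except where $j=b=0$. Hence $\eta$ is exact except where $a=j=0$.

We have a graded tensor product decomposition $A_{\ul u}=\bb D_{u_1}\oo\cdots\oo\bb D_{u_n}$, where $\bb D_u$ is the weight $u$ space in one variable. The operator $Q$ has a single Jordan block on $\bb D_u$, of size $2u+1$. Since $\bb D_0=\kk$, we are free to enlarge $n$.

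The following is \cite[Theorem~1.4(1)]{KMRR1}, written in terms of levels.

\begin{theorem}[Kyomuhangi--Marangone--Raicu--Reed]\label{thm:centered}
A graded Jordan block of $\omega$ on $M$ whose size $c$ is prime to $p$ has its generator in level $1-c$ and its socle in level $c-1$.
\end{theorem}

We put $H=M/\omega M$, $\ol A=A/\omega A=\bw V\oo H$, and $G=A/(\xi A+\eta A)$.

\begin{lemma}\label{lem:coh}
We have $H=\bigoplus H_{a,b}$. For $e<0$, each of $\mc W_{d,j}(e)$ and $\mc T_{d,j}(e)$ has cohomology in at most one degree, independent of $p$. For $e\geq0$ they have no cohomology in degrees $\geq2$, the identities \eqref{eq:sym} hold, and
\[
H^1(\mc W_{d,j}(e))=G_{d-1,j+1,e},\qquad H^1(\mc T_{d,j}(e))=(\ol A/\xi\ol A)_{d-1,j+1,e},
\]
where the second equality assumes $(j,e)\neq(0,0)$.
\end{lemma}

\begin{proof}
There are exact sequences
\begin{gather*}
0\lra\mc T_{d,j}\lra D^dV\oo\bw^j\mc R\overset{\omega}{\lra}D^{d-1}V\oo\bw^j\mc R(1)\lra0,\\
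0\lra\mc W_{d,j}\lra\bb W_{(d,1^j)}V\oo\mc O_\PP\overset{\xi}{\lra}D^{d-1}V\oo\bw^j\mc R(1)\lra0 .
\end{gather*}
The first is the standard resolution of $D^d\mc R$ tensored with $\bw^j\mc R$, and for $j=0$ it gives $H=\bigoplus H_{a,b}$. In the second, $\xi$ is onto because $\xi\eta=\omega$ on $D^dV\oo\bw^j\mc R$. Its kernel consists of the sections of $D^{d-1}V\oo\bw^{j+1}V\oo\mc O_\PP$ killed by $\xi$ and $\eta$, hence also by $\omega$. This is the kernel of $\eta$ on $D^{d-1}\mc R\oo\bw^{j+1}\mc R$, which is $\mc W_{d,j}$.

The vanishing assertions now follow from Bott's formula for $\Omega^j$, which holds in every characteristic. For $e\geq0$ we have $H^0(\bw^j\mc R(e))=\ker(\xi)\subseteq\bw^jV\oo\operatorname{Sym}^eV$. Exactness of $\xi$ then gives
\[
H^1(\mc W_{d,j}(e))=\xi A_{d-1,j+1,e}/\xi\eta A_{d,j,e}\simeq G_{d-1,j+1,e},
\]
and the same argument applies to $\mc T_{d,j}$. Finally, $H^0(\mc W_{d,j}(e))=(\ker\xi\cap\ker\eta)_{d-1,j+1,e}$ is paired perfectly with $G_{e,j+1,d-1}$. This is the first identity in \eqref{eq:sym}. The second holds because Euler characteristics do not depend on $p$.
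\end{proof}

\section{Squares and zigzags}\label{sec:zigzag}

The operators $\xi,\eta$ make each $\ol A_{\ul u}$ a finite double complex. Any such complex is a direct sum of squares and zigzags, with uniquely determined multiplicities \cite{KQ,Ste}. A \defi{square} has a basis $t,\xi t,\eta t,\xi\eta t$. A \defi{zigzag} is generated by elements $t_1,\dots,t_r$ of the same level with $\xi t_i=\eta t_{i+1}\neq0$. It is killed by $\xi\eta$, and each of $\eta t_1$ and $\xi t_r$ may or may not vanish. A zigzag with basis $t,\eta t$ is an \defi{$\eta$-arrow}, and one with basis $t,\xi t$ is a \defi{$\xi$-arrow}. We write $Z_1$ for a one-dimensional zigzag. We write $Z_{2r+1}$ for a zigzag with $r\geq1$ generators in which $\eta t_1\neq0$ and $\xi t_r\neq0$.

Let $\ell_\xi(a,j,b)$ be the character of the homology of $\xi$ on $\ol A/\eta\ol A$ in position $(a,j,b)$. Define $\ell_\eta$ in the same way, using $\eta$ on $\ol A/\xi\ol A$.

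\begin{proposition}\label{prop:zigzag}
The complex $\ol A$ is a direct sum of squares, arrows, and copies of $Z_1,Z_3,Z_5$. The socles of the $Z_i$ lie in level $0$. If the middle socle element $\xi t_1=\eta t_2$ of a $Z_5$ is in position $(a,j,a)$, then $a\geq1$, $j\geq2$ and $p\mid a+j$.
\end{proposition}

\begin{proof}
By \eqref{eq:rel}, $\partial$ acts on $\ol A/\eta\ol A$ and shows that $\ell_\xi(a,j,b)=0$ unless $p\mid b+j$. Using the adjoint of $\partial$, we get in the same way that $\ell_\eta(a,j,b)=0$ unless $p\mid a+j$.

A zigzag contributes to $\ell_\xi$ at $t_1,\dots,t_{r-1}$, and also at $t_r$ if $\xi t_r=0$. The values of $b+j$ at $t_1,\dots,t_r$ are consecutive integers. Therefore $r\leq2$, and $r=2$ forces $\xi t_2\neq0$. Symmetrically, $r=2$ forces $\eta t_1\neq0$. This gives the list of summands. The last assertion follows from $\eta t_1\neq0$, $\xi t_2\neq0$ and the congruence at $t_1$.

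Each $Z_i$ contributes one dimension to the homology of $Q$ on $\ol A$, in the level of its socle. Let $K$ be the kernel of $Q$ on $A$. If $Qv=\omega w$ then $v-Qw\in K$, so
\begin{equation}\label{eq:K}
H(\ol A,Q)=K/(K\cap QA).
\end{equation}
The right side counts the Jordan blocks of $Q$ of size one. These are also Jordan blocks of $\omega$ on $\bw V\oo M$, so they lie in level $0$ by Theorem~\ref{thm:centered}.
\end{proof}

The \defi{end} of a $Z_i$ is its basis element of largest exterior degree. From now on we let $\beta,\gamma,\zeta$ denote the following multiplicities, recorded weight by weight as characters:
\begin{itemize}
\item $\beta(a,j,b)$ counts the $\eta$-arrows generated in position $(a,j,b)$;
\item $\gamma(a,j)$ counts the summands $Z_1,Z_3,Z_5$ whose end is in position $(a,j,a)$;
\item $\zeta(a,j)$ counts the summands $Z_5$ whose middle socle element is in position $(a,j,a)$.
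\end{itemize}
We define $B$ by \eqref{eq:B}. To identify $\beta$ and $\gamma$ with the functions of the introduction, we must show that they obey the rules given there.

\begin{proposition}\label{prop:formulas}
With these definitions, Theorem~\ref{thm:betti}, equation \eqref{eq:gamma}, and parts (1) and (2) of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
The homology of $\xi$ on $\ol A$ is $\Tor^S(H,\kk)$. It has a basis consisting of both elements of each $\eta$-arrow and the end of each $Z_i$. This is Theorem~\ref{thm:betti}, and \eqref{eq:gamma} follows by taking Euler characteristics.

Write $c(a,j,b)$ and $g(a,j,b)$ for the characters of $\ol A/\xi\ol A$ and $G$. We compute in two ways the image of $\xi$ on $\ol A$, and then the image of $\eta$ on $\ol A/\xi\ol A$:
\begin{align*}
c(d-1,j+1,e)-B(d-1,j+1,e)&=\el_j\cdot[H_{d-1,e+1}]-c(d-1,j,e+1),\\
g(d,j,e)-\ell_\eta(d,j,e)&=c(d-1,j+1,e)-g(d-1,j+1,e).
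\end{align*}
By Lemma~\ref{lem:coh}, the first line is (1). The second line gives (2), provided that
\begin{equation}\label{eq:ell}
\ell_\eta(d,j,e)=\ell_\xi(e,j+1,d-1)=\beta(e,j+1,d-1)+\mathbf 1_{e=d}\cdot\zeta(d,j)\qquad\text{for }e\geq d .
\end{equation}
The position $(e,j+1,d-1)$ has negative level, so only $\eta$-arrows and the first generators of the $Z_5$ contribute to $\ell_\xi$ there. This proves the second equality in \eqref{eq:ell}.

For the first equality, fix a weight and consider the maps
\[
A_{e+1,j,d-1}\overset{\eta}{\lra}A_{e,j+1,d-1}\overset{\xi}{\lra}A_{e,j,d}\overset{\eta}{\lra}A_{e-1,j+1,d}.
\]
Both $\xi$ and $\eta$ are exact in positive exterior degree. Hence $G$ has dimension $\rk\xi-\rk\xi\eta$ in the second position, and the map induced by $\xi$ on $\ol A/\eta\ol A$ has rank $\rk\eta\xi-\rk\eta\xi\eta$. So the coefficient of $\ell_\xi(e,j+1,d-1)$ in our weight is
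\[
\rk\xi-\rk\xi\eta-\rk\eta\xi+\rk\eta\xi\eta .
\]
The same expression for the adjoint sequence of maps computes $\ell_\eta(d,j,e)$.
\end{proof}

\section{Frobenius descent for syzygies}\label{sec:descent}

Consider the rings
\[
C=R/(\omega),\qquad C_p=R/(\omega^p),\qquad C'=\kk[x_1^p,\dots,x_n^p,y_1^p,\dots,y_n^p]/(\omega^p),
\]
and let $H^{(p)}=M/\omega^pM$. The ring $C'$ is a copy of $C$ with all degrees multiplied by $p$, and we let $H'$ be the corresponding copy of $H$. The ring $C_p$ is finite and free over $C'$. Comparing monomial bases gives
\begin{equation}\label{eq:induced}
H^{(p)}\simeq C_p\oo_{C'}H'\qquad\text{and}\qquad H^{(p)}\simeq\Hom_{C'}(C_p,H').
\end{equation}
In both cases the weights on the right must be increased by $(p-1,\dots,p-1)$. The levels must be decreased by $n(p-1)$ in the first case, and increased by $n(p-1)$ in the second. For a $C$-module $N$, let $\phi_*N$ be its restriction to $C'$, regraded by the first of these shifts. Then
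\begin{equation}\label{eq:phi}
\Tor^{C_p}(H^{(p)},N)=\Tor^{C'}(H',\phi_*N).
\end{equation}
For example, let $\kk[y]=C/(x_1,\dots,x_n)$. Then $\phi_*\kk[y]$ is a sum of copies of $\kk[y^p]$, one generated in weight $\ul r$ and level $-|\ul r|$ for each $\ul r\in\{0,\dots,p-1\}^n$.

\begin{lemma}\label{lem:descent}
Let $N$ be a finitely generated $C$-module with a free resolution whose $l$-th term is generated in level $l$.
\begin{enumerate}
\item The natural map $\Tor_l^{C_p}(H^{(p)},N)\to\Tor_l^C(H,N)$ is bijective in levels $<l$ and injective in level $l$.
\item The map $\Ext^l_C(N,H)\to\Ext^l_{C_p}(N,H^{(p)}(2p-2))$ induced by $\omega^{p-1}$ is bijective in levels $>-l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The resolution of $C$ over $C_p$ has differentials $\omega,\omega^{p-1},\omega,\dots$, and generators in levels $0,2,2p,2p+2,\dots$. Only the Jordan blocks of $\omega$ of size $c<p$ contribute to the higher $\Tor$ and $\Ext$ of $C$ with $H^{(p)}$, and Theorem~\ref{thm:centered} locates these blocks.

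For (1), such a block contributes to $\Tor_i^{C_p}(H^{(p)},C)$ in level $c+1+p(i-1)$ if $i$ is odd, and in level $1-c+pi$ if $i>0$ is even. Both are at least $i+1$. Let $U$ be the fiber of $H^{(p)}\oo^{\mathbf L}_{C_p}C\to H$. By the hypothesis on $N$, the group $\Tor_l^C(U,N)$ lies in levels $\geq l+1$, for every $l$. The long exact sequence gives (1).

For (2), let $U$ be the cone of $H\to\mathbf R\!\Hom_{C_p}(C,H^{(p)}(2p-2))$. Its cohomology in degree $i\geq-1$ comes from the generators of the short blocks if $i$ is odd, and from their socles if $i$ is even. In both cases it lies in levels $\leq-p(i+1)\leq-(i+1)$. So $\Ext^l_C(N,U)$ lies in levels $\leq-l-1$ for every $l$, which gives (2).
\end{proof}

Consider the periodic complex $\widehat P$ with differential $Q$ and terms
\[
\widehat P_l=\bigoplus_{k\equiv l\ (\mathrm{mod}\ 2)}\bw^kV\oo C(-l).
\]
The summands with $k>l$ form a subcomplex $P^\circ$. The quotient $P=\widehat P/P^\circ$ is Tate's resolution of $\kk[y]$ over $C$ \cite{Tate}, and $\widehat P\to P$ is a complete resolution. The pairing into $\bw^nV$ identifies $P^\circ_l$ with $\bw^nV\oo\Hom_C(P_{n-2-l},C)(2-n)$, compatibly with the differentials up to sign.

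\begin{proposition}\label{prop:beta}
We have $\beta(0,0,0)=0$, and $\beta(a,j,b)=0$ if $p\nmid b+j$. In all other cases with $a,j,b\geq0$, equation \eqref{eq:beta} holds.
\end{proposition}

\begin{proof}
The first assertion is clear. For arbitrary integers $a,b$, let $u(a,j,b)$ and $u^\circ(a,j,b)$ be the characters of $H_j(P\oo H)$ and $H_{j-1}(P^\circ\oo H)$, in level $j+b-a$ and in weights of total degree $a+j+b$. In these degrees, $\widehat P\oo H$ is the total complex of $\ol A$. Its subcomplex $P^\circ\oo H$ is the sum of the $\ol A_{a_1,j_1,b_1}$ with $b_1+j_1>b+j$.

We cut each summand of $\ol A$ accordingly. The fibers of the function $b_1+j_1$ are complexes for $\xi$, and for squares and $\xi$-arrows they are acyclic. An $\eta$-arrow contributes only when it is cut, and then it contributes to both sides. A summand $Z_i$ contributes one class, at level $0$ in $\ol A$, to the side containing its end. Therefore
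\begin{align*}
u(a,j,b)&=\beta(a,j,b)+\mathbf 1_{a=b}\sum_{i\geq0}\gamma(b+i,\,j-2i),\\
u^\circ(a,j,b)&=\beta(a,j,b)+\mathbf 1_{a=b+1}\sum_{i\geq0}\gamma(b-i,\,j+1+2i).
\end{align*}

If $b<a$, we apply Lemma~\ref{lem:descent}(1) to $N=\kk[y]$. By \eqref{eq:phi} and the description of $\phi_*\kk[y]$, we get
\[
\beta(a,j,b)=u(a,j,b)=\sum_{a'}h'_{a-pa'}F^pu(a',j,b')\qquad\text{if }b+j=p(b'+j),
\]
and $\beta(a,j,b)=0$ if $p\nmid b+j$.

If $b\geq a$, then $\beta(a,j,b)=u^\circ(a,j,b)$. This is the character of $\bw^nV\oo\Ext_C^l(\kk[y],H)$ for $l=n-1-j$, taken in level $b-a+1-l$. So Lemma~\ref{lem:descent}(2) applies. By the second isomorphism in \eqref{eq:induced}, the result is a sum of terms $z^{\ul r}F^pu^\circ(a',j,b')$ with $\ul r\in\{0,\dots,p-1\}^n$. Here the factor $\bw^nV$ combines with the shift $(p-1,\dots,p-1)$ to give its own Frobenius twist. Comparing total degrees and levels, we find
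\[
a+j+b=|\ul r|+p(a'+j+b'),\qquad j+b-a=-|\ul r|+p(j+b'-a').
\]
Equivalently, $a=|\ul r|+pa'$ and $b+j=p(b'+j)$. So the formula of the previous case holds with $u^\circ$ in place of $u$. Substituting the expressions for $u$ and $u^\circ$ gives \eqref{eq:beta}.
\end{proof}

Propositions~\ref{prop:formulas} and~\ref{prop:beta} prove Theorem~\ref{thm:betti} and parts (1) and (2) of Theorem~\ref{thm:main}.

\section{Cohomology on the wall}\label{sec:wall}

We compute $\zeta-\rho(\zeta)$ and $\rho(\zeta)$ separately.

\subsection{An Euler characteristic}

\begin{lemma}\label{lem:euler}
If $p\mid m$ and $\epsilon=\sum_k(-1)^k[G_{d,k,m-k}]$, then $\rho(\epsilon)=\epsilon$.
\end{lemma}

\begin{proof}
We claim that the coefficient of $\epsilon$ at a weight does not change when an entry $u+1$ prime to $p$ is replaced by the two entries $u,1$. Granting this, the coefficient at $p\ul v+\ul r$, with $0\leq r_i<p$, equals the coefficient at $(p\ul v,1^{|\ul r|})$. It therefore equals the coefficient at $(p\ul v,(p-1)^s,r)$, where $|\ul r|=s(p-1)+r$. This says that $\rho(\epsilon)=\epsilon$.

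To prove the claim, note that the root operators of $\mathfrak{gl}_2$ give maps $\bb D_{u+1}\to\bb D_u\oo\bb D_1\to\bb D_{u+1}$ whose composition is multiplication by $u+1$. Hence $\bb D_u\oo\bb D_1=\bb D_{u+1}\oplus\mc K$, compatibly with the grading and with $\xi,\eta,\partial$. We have $\dim\mc K=4u$, and the parts of $\mc K$ in exterior degrees $0$ and $2$ both have dimension $u$. Call the first of these $L$.

The operator $\eta\partial$ maps the exterior degree $0$ part of $\bb D_u\oo\bb D_1$ onto the exterior degree $2$ part, since it sends $f\oo x_2$ to $\theta_1\theta_2y_1f$. It vanishes on $\bb D_{u+1}$, so it is injective on $L$. By counting dimensions, $\mc K$ is the free module on $L$ over the exterior algebra generated by $\eta$ and $\partial$.

Let $\bb D$ be the product of the remaining tensor factors. Filtering by the exterior degree in $\mc K$, we see that $\mc K\oo\bb D$ is free over this algebra on $L'=L\oo\bb D$. The subspace $L'$ is stable under $\xi$ and $\omega$. Modulo the image of $\eta$, and in the positions with $b+j=m$, the relations \eqref{eq:rel} give
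\[
\xi\eta v\equiv\omega v,\qquad \xi\partial v\equiv-\partial\xi v,\qquad \xi\eta\partial v\equiv\partial\omega v\qquad\text{for }v\in L'.
\]
In these positions, the quotient of $\mc K\oo\bb D$ by the images of $\xi$ and $\eta$ is therefore $\ol L\oplus\partial\ol L$, where $\ol L=L'/(\xi L'+\omega L')$. The operator $\partial$ preserves $a$ and $b+j$, and it raises $j$ by one. So $\mc K\oo\bb D$ contributes zero to $\epsilon$, which proves the claim.
\end{proof}

\subsection{Two filtrations}

Fix $j\geq0$. Let $\mc H$ be the part of $H(\ol A,Q)$ in exterior degrees congruent to $j$ modulo $2$. Let $\mc H^{>j}$ and $\mc H^{<j}$ be the subspaces represented by cycles in exterior degrees $>j$ and $<j$ respectively. By Proposition~\ref{prop:zigzag},
\begin{equation}\label{eq:zeta}
\sum_a\zeta(a,j)=[\mc H^{>j}\cap\mc H^{<j}].
\end{equation}

\begin{lemma}\label{lem:perp}
For $\ul u\neq0$, the subspaces $\mc H^{>j}_{\ul u}$ and $\mc H^{<j}_{\ul u}$ are each other's annihilators under a non-degenerate form on $\mc H_{\ul u}$. In particular, if one of them is $0$ or $\mc H_{\ul u}$, then so is the other, and their intersection is zero.
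\end{lemma}

\begin{proof}
We work in weight $\ul u$ and level $0$, where $\eta$ is exact. Since $Q$ is self-adjoint, we have $K^\perp=QA$. By \eqref{eq:K}, the form on $A$ induces a non-degenerate form on $\mc H_{\ul u}$.

Let superscripts on $A$ restrict the exterior degree. We claim that $\mc H^{<j}$ is the image of $K\cap A^{\leq j}$. If $v\in A^{<j}$ and $Qv=\omega w$, then we may take $w\in A^{\leq j-1}$, and $v-Qw\in K\cap A^{\leq j}$. Conversely, let $v\in K\cap A^{\leq j}$. Its component of exterior degree $j$ is killed by $\eta$, so it equals $\eta w$ for some $w$ of exterior degree $j-1$. Then $v-Qw\in A^{<j}$, which proves the claim.

The annihilator of $\mc H^{<j}$ is therefore the image of $K\cap(QA+A^{>j})$, which is $\mc H^{>j}$.
\end{proof}

We will use the graded singularity category $\mc D$ of $C'$, and the Tate homology functors $\hTor_i(H',-)$ defined on it \cite{Buc}. There is a natural map $\hTor_i\to\Tor_i$. It is bijective on bounded complexes of maximal Cohen--Macaulay modules placed in homological degrees $<i$.

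By Kn\"orrer's theorem \cite{Kno}, $\mc D$ is semisimple. Its simple objects are the shifts and twists of $\kk[y^p]$. They have endomorphism ring $\kk$, and their Tate Betti numbers are all $2^{n-1}$. We recall why this holds in our graded setting and for every $p$. The complex $\Hom_C(\widehat P,\kk[y])$ is the periodic Koszul complex on the $y_i$. So the Tate self-extensions of $\kk[y]$ are spanned by the periodicity isomorphisms, and the sums of its shifts and twists form a semisimple thick subcategory. This subcategory contains $\kk$. It is everything, because any matrix factorization of $\omega$ is a summand of its tensor product with the Koszul complex on the partial derivatives $x_i,y_i$.

\begin{proposition}\label{prop:wall}
Let $j\geq2$, and let $\ul r=((p-1)^s,r,0,\dots,0)$ with $0\leq r<p-1$. Consider the weights $\ul u=p\ul v+\ul r$.
\begin{enumerate}
\item If $(s,r)\neq(j,0)$, then either $\mc H^{>j}_{\ul u}=0$ for all $\ul v$, or $\mc H^{>j}_{\ul u}=\mc H_{\ul u}$ for all $\ul v$.
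\item If $(s,r)=(j,0)$, then there is an isomorphism $\mc H_{\ul u}\simeq\mc H_{\ul v}$ taking $\mc H^{>j}_{\ul u}$ to $\mc H^{>j}_{\ul v}$. Moreover, $\mc H^{>j}\cap\mc H^{<j}$ has the same dimension in the weights $\ul u$ and $\ul v$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $n\geq j+2$ and $n>s$. Let
\[
N=\coker(\widehat P_j\to\widehat P_{j-1}),\qquad \Sigma=\coker(P_j\to P_{j-1}).
\]
The module $N$ is maximal Cohen--Macaulay. The space $\mc H$ is $\Tor_1^C(H,N)$, which lies in level $j$, and $\mc H^{>j}$ is the kernel of its map to $\Tor_1^C(H,\Sigma)$.

Over $C_p$, the module $N$ has a free resolution with differentials $Q,Q^{2p-1},Q,\dots$. The map $\Tor_1^{C_p}(H^{(p)},N)\to\mc H$ is injective in level $j$ by Lemma~\ref{lem:descent}(1), and it is surjective by \eqref{eq:K}. Let $Y$ be the direct summand of $\phi_*N$ in which the weight is congruent to $\ul r$ and the level is congruent to $j$, modulo $p$. We conclude that $\mc H_{\ul u}$ is the part of $\Tor_1^{C'}(H',Y)$ of weight $\ul u$ and level $j$.

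\smallskip
{\bf Step 1: the object $Y$ is zero or simple in $\mc D$.} Consider the $\kk[Q]/(Q^{2p})$-module $\bw V\oo R/(x_i^p,y_i^p)$, regraded as in the definition of $\phi_*$. It is the subquotient of $A$ spanned by the monomials with all exponents less than $p$. The dimension of $\Tor_1^{C'}(\kk,Y)$ is at most the number of its Jordan blocks that have size $<2p$, weight congruent to $\ul r$, and socle in a level divisible by $p$.

In one variable, the weights $r_i$ and $r_i+p$ carry single blocks of sizes $2r_i+1$ and $2p-2r_i-1$, both centered at level $0$. For $r_i\in\{0,p-1\}$ these sizes are $1$ and $2p-1$. The block of size $2p-1$ is the quotient of a free module by its socle, and the tensor product of a free module with any module is free. So, up to free summands, tensoring with this block turns a centered block of size $c$ into a centered block of size $2p-c$.

It follows that the weights congruent to $\ul r$ carry exactly $2^n$ blocks of size $<2p$. Half of them have their socle in level $r$, and the other half in level $p-1-r$, which is not divisible by $p$. Thus $\dim\Tor_1^{C'}(\kk,Y)\leq2^{n-1}$, and $Y$ is zero or simple. If $Y$ is zero then all the $\mc H_{\ul u}$ vanish.

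\smallskip
{\bf Step 2: three alternatives.} Suppose that $Y$ is simple. Let $E=P_{\leq j-2}$, so that we have a triangle
\[
E\lra\kk[y]\lra\Sigma[j-1]\lra E[1].
\]
Consider the composition $Y[j-1]\to\phi_*\Sigma[j-1]\to\phi_*E[1]$ in $\mc D$.

(a) Suppose that this composition is non-zero. Then it is split injective. Since $\phi_*E$ is a complex of maximal Cohen--Macaulay modules in degrees $\leq j-2$, the induced map
\[
\Tor_1^{C'}(H',Y)\lra\Tor_1^{C'}(H',\phi_*\Sigma)\lra\Tor_{j-1}^{C'}(H',\phi_*E)
\]
is injective. Lemma~\ref{lem:descent}(1), applied to $\Sigma$, now gives $\mc H^{>j}_{\ul u}=0$ for all $\ul v$.

If the composition is zero, then $Y[j-1]\to\phi_*\Sigma[j-1]$ lifts to a morphism $\psi\colon Y[j-1]\to\phi_*\kk[y]$ in $\mc D$. For weight reasons, $\psi$ lands in the copy of $\kk[y^p]$ indexed by $\ul r$. By Lemma~\ref{lem:descent}(1), applied to $\kk[y]$, the space $\mc H^{>j}_{\ul u}$ is the kernel, in weight $\ul u$ and level $j$, of
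\[
\hTor_1(H',Y)\overset{\psi}{\lra}\hTor_j(H',\kk[y^p])\lra\Tor_j^{C'}(H',\kk[y^p]).
\]
The weight $\ul u$ part of the middle term is a copy of $\mc H_{\ul v}$, placed in level $pj-|\ul r|$. On it, the kernel of the second map is $\mc H^{>j}_{\ul v}$. There are two further cases.

(b) If $\psi=0$, then $\mc H^{>j}_{\ul u}=\mc H_{\ul u}$ for all $\ul v$.

(c) If $\psi\neq0$, then it is an isomorphism onto this copy of $\kk[y^p]$. When $(s,r)\neq(j,0)$ we have $pj-|\ul r|\neq j$, so all the $\mc H_{\ul u}$ vanish. When $(s,r)=(j,0)$, it identifies the pair $\mc H^{>j}_{\ul u}\subseteq\mc H_{\ul u}$ with the pair $\mc H^{>j}_{\ul v}\subseteq\mc H_{\ul v}$.

This proves (1).

\smallskip
{\bf Step 3: if $(s,r)=(j,0)$ then alternative (c) holds.} We look at the single weight $\ul r=((p-1)^j,0,\dots,0)$. The group
\[
\Tor_i^{C_p}(H^{(p)},\bw^kV\oo C)=\bw^kV\oo\Tor_i^{C_p}(H^{(p)},C)
\]
vanishes in this weight if $k>j$, because $\ul r$ has only $j$ non-zero entries. It also vanishes there if $k<j$ and $i>0$. Indeed, each weight of $M$ that is involved then has largest entry $p-1$, so its weight space is free over $\kk[\omega]/(\omega^p)$.

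The first vanishing applies to the terms of $P^\circ_{\geq j-1}$, and the second to those of $E$. Hence the maps $N[j-1]\to\Sigma[j-1]\leftarrow\kk[y]$ induce isomorphisms on $\Tor_i^{C_p}(H^{(p)},-)_{\ul r}$ for $i\gg0$. For $\kk[y]$ and $i$ even, this group is $\Tor_i^C(H,\kk[y])_{\ul0}=\kk$, placed in level $pi-(p-1)j\equiv j\pmod p$. So $Y$ has non-zero Tate homology in weight $\ul r$, and this homology survives in $\phi_*\Sigma$ and dies in $\phi_*E$. It follows that $Y\neq0$, and that (a) and (b) are both impossible. This gives the first assertion of (2).

\smallskip
{\bf Step 4: the second filtration.} Consider instead the quotient of $\widehat P$ by the summands with $k<2j-l$. Up to a shift and a twist, it is Tate's resolution of $\kk[x]=C/(y_1,\dots,y_n)$. The argument of Step 2 applies to it with the same $Y$, and now describes $\mc H^{<j}$.

If alternative (a) or (b) holds for this quotient, then $\mc H^{<j}_{\ul u}$ is $0$ or $\mc H_{\ul u}$. By Lemma~\ref{lem:perp} the same is true of $\mc H^{>j}_{\ul u}$, and by Step 3 the space $\mc H^{>j}_{\ul v}$ is $0$ or $\mc H_{\ul v}$. Both intersections then vanish, by Lemma~\ref{lem:perp} and the fact that $\mc H^{>j}_{\ul0}=0$.

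Suppose that (c) holds. Let $N'$ be the copy of $N$ over $C'$. The two complete resolutions identify $N'$ in $\mc D$ with a shift and twist of $\kk[y^p]$, and with one of $\kk[x^p]$. So the two morphisms $\psi$ give two isomorphisms from $Y$ to twists of $N'$. The twists must agree, and the isomorphisms differ by a scalar since $N'$ is simple. The first takes $\mc H^{>j}_{\ul u}$ to $\mc H^{>j}_{\ul v}$, and the second takes $\mc H^{<j}_{\ul u}$ to $\mc H^{<j}_{\ul v}$. Hence each of them does both, and the intersections correspond.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The vanishing assertion is part of Proposition~\ref{prop:zigzag}. Suppose that $j\geq2$ and $p\mid d+j$, and take $m=d+j$ in Lemma~\ref{lem:euler}. Since $G_{d,0,m}=0$, Lemma~\ref{lem:coh} and part (2) give $\epsilon=(-1)^j(\zeta(d,j)-\Theta)$. Therefore
\[
\zeta(d,j)=\Theta-\rho(\Theta)+\rho(\zeta(d,j)).
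\]
We now use \eqref{eq:zeta}, Lemma~\ref{lem:perp} and Proposition~\ref{prop:wall}. The coefficient of $\zeta(d,j)$ at a weight $(p\lambda,(p-1)^s,r)$ of degree $2d+j$ is zero unless $(s,r)=(j,0)$. In that case it is the coefficient at $\lambda$ of $\zeta(d',j)$, where $2d+j=(p-1)j+p(2d'+j)$. Thus $d'=(d+j)/p-j$ and $\rho(\zeta(d,j))=h'_{(p-1)j}\cdot F^p\zeta(d',j)$.
\end{proof}

\section{Syzygies in characteristic $2$ and Nim}\label{sec:nim}

\begin{proof}[Proof of Theorem~\ref{thm:nim}]
When $p=2$, the $\kk[Q]$-module $A_{\ul u}$ is an ordinary tensor product of Jordan blocks of sizes $2u_i+1$. By \cite[Theorem~1.4(2)]{KMRR1}, it has a block of size one if and only if $\ul u$ has Nim-sum zero. By \eqref{eq:K} we may restrict to such weights, and to even $j$. After permuting the entries we write $\ul u=2\ul v+\ul r$, where $\ul r=(1^s,0,\dots,0)$ and $s=s_0(\ul u)$ is even.

If $s\geq2$, then Proposition~\ref{prop:wall}(2) with $j=s$ gives $\mc H_{\ul u}\simeq\mc H_{\ul v}$. If $s=0$, we reach the same conclusion after appending two entries equal to $1$, which does not change $\dim\mc H_{\ul u}$. Indeed, $\bb D_1\oo\bb D_1$ has blocks of sizes $1,4,4$, and tensoring with a block of even size produces only blocks of even size \cite[Lemma~5.1]{KMRR1}. By induction $\dim\mc H_{\ul u}=1$, so $\zeta=0$ by \eqref{eq:zeta} and Lemma~\ref{lem:perp}.

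Since $H_0=\kk$, we have $B(0,s,0)=\el_s$. Both $\beta(0,s,0)$ and $\beta(1,s-1,0)$ vanish, the latter because $s-1$ is odd. Hence $\gamma(0,s)=\el_s$, so $\mc H^{>j}_{\ul r}=0$ if and only if $s\leq j$.

Let $j\geq2$. If $s\neq j$, then Proposition~\ref{prop:wall}(1) shows that $\mc H^{>j}_{\ul u}=0$ exactly when $s<j$. If $s=j$, then Proposition~\ref{prop:wall}(2) replaces $\ul u$ by $\ul v$. By induction,
\[
\mc H^{>j}_{\ul u}=0\quad\Longleftrightarrow\quad(s_0,s_1,s_2,\dots)\leq(j,j,j,\dots).
\]
This also holds for $j=0$, by Lemma~\ref{lem:perp}. The end of the unique summand $Z_i$ of $\ol A_{\ul u}$ has exterior degree equal to the least even $j$ with $\mc H^{>j}_{\ul u}=0$, and this is $J(\ul u)$.
\end{proof}

\end{document}
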